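\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Primes in automatic sets as additive bases]{When do the primes in an automatic set form an additive basis?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Waring--Goldbach theorem for automatic sets. Suppose that a $k$-automatic set $S$ has dimension greater than $1-\eps$, even after the multiples of finitely many primes are removed. Then for every $d\ge1$ the $d$-th powers of the primes in $S$ form an asymptotic additive basis. The hypothesis is decidable, and $\eps>0$ is explicit and depends only on $k$. We also obtain an asymptotic formula for sums of three primes from $S$. For $d\ge 2$, a Chebyshev-type lower bound suffices in every positive dimension. In particular, the $d$-th powers of the primes with no decimal digit $7$ form an asymptotic basis.
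\end{abstract}

\maketitle

\section{Introduction}

A set of natural numbers is an \emph{asymptotic additive basis} if every large integer is a sum of a bounded number of its elements. The classical examples are the $d$-th powers, by Hilbert's solution of Waring's problem, and the primes, by the theorems of Schnirelmann and Vinogradov \cite{Nat}. The Waring--Goldbach theorem of Vinogradov and Hua \cite{Hua} contains both: the $d$-th powers of the primes form an asymptotic basis.

Digital conditions supply a third family of examples. A set is \emph{$k$-automatic} if a finite automaton recognizes the base-$k$ expansions of its elements. Bell, Hare, and Shallit \cite{BHS} proved that such a set is an asymptotic basis exactly when it has gcd $1$ and is \emph{non-sparse}, meaning that its counting function grows at least like a power of $x$. This paper asks for all three properties at once. Can the summands be taken to be $d$-th powers of primes that lie in a given automatic set?

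Parts of this question have been answered for particular sets. Green \cite{Green} solved Waring's problem for integers written with two given coprime digits. Mauduit and Rivat \cite{MR10,MR15} and M\"ullner \cite{Mul} counted the primes in automatic sets of positive density. For sets of density zero, Bourgain \cite{Bou} and Swaenepoel \cite{Swa} found primes with a positive proportion of their digits prescribed, and Maynard \cite{May19,May22} found primes with missing digits. Leng and Sawhney \cite{LS} proved Vinogradov's theorem for primes that omit one digit in a very large base. Linear patterns in primes with digital restrictions are studied in \cite{Men,AP}. The methods for sets of density zero exploit a Fourier transform with unusually small $L^1$ norm, which a general automatic set does not have. For $d\ge2$ we know of no earlier Waring--Goldbach theorem even for primes that omit a single digit.

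Write $\PP$ for the set of primes and $\pi_S(x)=\#\{m\in S:m\le x\}$. The \emph{dimension} of an infinite automatic set is $\dim S=\lim \log\pi_S(x)/\log x$; finite sets have dimension $0$. Let $S_W$ be the set of elements of $S$ coprime to $W$. Put
\[
\lambda=\min_{p^v\| k}\frac{\log p^v}{\log k},\qquad \eps=\eps(k)=10^{-6}\lambda .
\]
Thus $\eps$ is unchanged when $k$ is replaced by a power of $k$, and $\eps=10^{-6}$ when $k$ is a prime power. Throughout, $P$ is a non-constant polynomial with integer coefficients and positive leading coefficient, and $P(A)$ is the set of its positive values on $A$. Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $S$ be a $k$-automatic set such that
\begin{equation}\label{eq:hyp}
\dim S_W>1-\eps\qquad\text{for every }W\ge1 .
\end{equation}
Then $P(S\cap\PP)$ is an asymptotic additive basis if and only if its gcd is $1$. In particular, for every $d\ge1$, every large integer is a sum of a bounded number of $d$-th powers of primes from $S$. Moreover, there is an algorithm that decides whether \eqref{eq:hyp} holds.
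\end{theorem}

Nothing is assumed about the shape of the automaton, and $\eps$ does not depend on the degree. The theorem applies, for instance, to the primes whose binary expansions avoid a given long word, and to the primes all of whose digits are prime in a large prime base.

We do not treat every automatic set, and we do not determine the order of the basis. In small dimension even the existence of infinitely many primes is open, as the Mersenne numbers show. Our second main result says that, in degree at least two, counting the primes is the only difficulty.

\begin{theorem}\label{thm:cheb}
Let $S$ be any non-sparse automatic set with $\pi_{S\cap\PP}(x)\gg\pi_S(x)/\log x$, and let $\deg P\ge2$. Then $P(S\cap\PP)$ is an asymptotic additive basis if and only if its gcd is $1$.
\end{theorem}

Maynard \cite[Theorem 1.1]{May19} proved this lower bound for the integers that omit a given decimal digit. So we obtain an unconditional statement in base $10$.

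\begin{corollary}
Let $d\ge2$ and $a\in\{0,\dots,9\}$. Every large integer is a sum of a bounded number of $d$-th powers of primes that have no decimal digit equal to $a$.
\end{corollary}

The other ingredient of Theorem \ref{thm:main} is a three primes theorem. Let $\Lambda$ be the von Mangoldt function and let $c_q$ be Ramanujan's sum.

\begin{theorem}\label{thm:three}
For every $k$-automatic set $S$ there is a computable even integer $W$ such that
\[
\sum_{\substack{m_1+m_2+m_3=N\\ m_1,m_2,m_3\in S}}\Lambda(m_1)\Lambda(m_2)\Lambda(m_3)
=\Big(\mathfrak S(N)+O\Big(\frac1{\log N}\Big)\Big)R_W(N)+O(N^{2-4\eps}).
\]
Here $R_W(N)$ is the number of ordered triples in $S_W$ with sum $N$, and
\[
\mathfrak S(N)=\Big(\frac W{\varphi(W)}\Big)^3\prod_{p\nmid W}\Big(1-\frac{c_p(N)}{(p-1)^3}\Big)\asymp1 .
\]
\end{theorem}

The paper is organized as follows. Section \ref{sec:basics} collects facts about automatic sets. Section \ref{sec:poly} proves Theorem \ref{thm:cheb} by Schnirelmann's strategy; the main point is a Weyl estimate on a Cantor set that survives the insertion of a sieve weight with no logarithmic loss. Section \ref{sec:prod} compares $\Lambda$ with a simpler function, with a power saving, against arbitrary products of functions of the digits. This replaces the $L^1$ bound. Section \ref{sec:three} proves Theorem \ref{thm:three}, Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section \ref{sec:exam} gives examples.

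\section{Basics}\label{sec:basics}

We write $e(t)=e^{2\pi it}$, $\T=\mathbb R/\Z$, $\|t\|$ for the distance to the nearest integer, and $\E$ for an average. In estimates, $c$ is a positive constant that may change from line to line. Implied constants may depend on $k$, $S$, and $P$.

The letter $K$ always denotes a power of $k$, and $x=K^n$ is large. For $0\le m<x$ let $m[0],\dots,m[n-1]$ be the base-$K$ digits of $m$. For a set $J$ of positions put $m_J=\sum_{i\in J}m[i]K^i$. A \emph{box} is a non-empty set of the form
\[
B=\{0\le m<x: m[i]\in D_i\text{ for all }i\}.
\]
Position $i$ is \emph{thin} if $|D_i|=1$.

Our automata are deterministic, read the least significant digit first, and are insensitive to leading zeros; see \cite{AS}. Sorting the elements of $S\cap[0,x)$ by the states reached after each base-$K$ digit partitions this set into boxes. We call them the \emph{boxes of $S$}.

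\begin{lemma}\label{lem:auto}
Let $S$ be $k$-automatic and non-sparse, and let $\alpha=\dim S$.
\begin{itemize}
\item[(a)] We have $\pi_S(z)\asymp z^\alpha(\log z)^r$ for some integer $r\ge0$, and $k^\alpha$ is a computable algebraic number.
\item[(b)] If $\alpha'<\alpha$, there are arbitrarily large $K$ for which $S$ contains all numbers
\[
a+b\sum_{i<n}d_iK^i+b'K^n\qquad(n\ge0,\ d_i\in D),
\]
for some integers $a,b'\ge0$, $b\ge1$ and some $D\subseteq[0,K)$ with $|D|>K^{\alpha'}$.
\item[(c)] For a suitable $K$, the boxes of $S$ with at least $t$ thin positions contain $O(e^{-ct}\pi_S(x))$ integers in total.
\end{itemize}
\end{lemma}

\begin{proof}
Delete the states that lie on no accepting path. Let $\rho$ be the largest Perron eigenvalue of a strongly connected component; then $\rho>1$, since $S$ is non-sparse. Call the components with eigenvalue $\rho$ dominant, and let $r+1$ be the largest number of them met by one path. The transitions that are not inside a dominant component form a graph of spectral radius less than $\rho$. So the number of accepted words of length $\ell\ge1$ that use at least $t$ such transitions is $O(\ell^r\rho^\ell e^{-ct})$.

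Inserting loops in $r+1$ dominant components gives $\gg\ell^r\rho^\ell$ accepted words for $\ell$ in an arithmetic progression. Since $\pi_S$ is monotone, (a) follows with $k^\alpha=\rho$.

Now let $K=k^j$, where $j$ is a large multiple of the periods of the dominant components. For (b), let $D$ consist of the labels of the $\gg\rho^j$ loops of length $j$ at a dominant state. For (c), note that every non-zero entry of the $j$-th power of the adjacency matrix of a dominant component is at least $2$. So each thin position uses a transition that is not inside a dominant component.
\end{proof}

\begin{lemma}\label{lem:group}
Fix a finite abelian group and finitely many probability distributions on it. There is $c>0$ such that any sum of independent variables, each having one of these distributions, takes each value with probability either $0$ or at least $c$.
\end{lemma}

\begin{proof}
By grouping the variables, it suffices to treat one distribution. Translate it so that its support contains $0$. Its convolution powers are then supported on the subgroup generated by the support, and they converge to the uniform distribution on that subgroup.
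\end{proof}

Let $\FF(Y)\subseteq\T$ be the set of fractions whose denominator is at most $Y$ and coprime to $k$. This set is $Y^{-2}$-separated, and multiplication by $k$ permutes it. We use the large sieve in dimension $j=1$ and $j=2$ \cite{IK,Hux}: if $\Sigma\subseteq\T^j$ is $1/H$-separated, then
\begin{equation}\label{eq:LS}
\sum_{\sigma\in\Sigma}\Big|\sum_{m\in[0,H)^j}a_me(\sigma\cdot m)\Big|^2\ll H^j\sum_m|a_m|^2 .
\end{equation}

We also use the \emph{box inequality}, which is $s$ applications of Cauchy--Schwarz. Let $Y_1,\dots,Y_s$ be independent random variables, and let $g_i$ be a function of them that is bounded by $1$ and does not depend on $Y_i$. Then
\begin{equation}\label{eq:box}
\big|\E\, F(Y_1,\dots,Y_s)\,g_1\cdots g_s\big|^{2^s}\le\E\prod_{\omega\in\{0,1\}^s}F^{(\omega)}(Y_1^{\omega_1},\dots,Y_s^{\omega_s}).
\end{equation}
Here $Y_i^0,Y_i^1$ are independent copies of $Y_i$, and $F^{(\omega)}$ is $F$ or $\overline F$ according to the parity of $\sum\omega_i$.

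\section{Polynomial values at primes}\label{sec:poly}

In this section we prove Theorem \ref{thm:cheb}. Fix $K$, let $X$ be a uniformly random element of a box $B\subseteq[0,x)$, and put
\[
\Theta_J(\gamma)=|\E\,e(\gamma X_J)|=\prod_{i\in J}\big|\E\,e(K^i\gamma X[i])\big| .
\]

\begin{lemma}\label{lem:moment}
Given $\eta>0$ and $d\ge1$, there is an integer $t=t(K,d,\eta)$ with the following property. Let $0\le i\le j\le n$, and let $J$ consist of the positions in $[i,j)$ that lie in one residue class modulo $d$. Suppose that at most $C$ of them are thin. If $\Gamma$ is a $K^{-j}$-separated subset of an interval of length $K^{-i}$, then
\[
\sum_{\gamma\in\Gamma}\Theta_J(\gamma)^t\ll_C K^{\eta(j-i)} .
\]
Consequently the integral of $\Theta_J^t$ over such an interval is $\ll_C K^{-j}K^{\eta(j-i)}$.
\end{lemma}

\begin{proof}
If position $l$ is not thin, two of its digits differ by a divisor of $K!$. Hence $|\E\,e(\gamma X[l])|\le1-c\|K!\gamma\|^2$.

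Write $J=\{l,l+d,\dots,l+(\ell-1)d\}$, and let $z_1,\dots,z_{\ell+1}$ be the first digits of the fractional part of $K!K^l\gamma$ in base $K^d$. Each digit string arises from $O(1)$ points of $\Gamma$. If $z_v\ne z_{v+1}$, then $\|K!K^{l+(v-1)d}\gamma\|\ge K^{-2d}$, so the $v$-th factor of $\Theta_J(\gamma)$ is at most $1-c$ unless that position is thin. Summing over digit strings gives $\ll_C(1+K^d(1-c)^t)^\ell$, which suffices for large $t$. The integral is an average of such sums.
\end{proof}

Next we use several blocks of digits at once, an idea due to Konyagin \cite{Kon}. For each $\eta>0$ there is $c>0$ such that, if $J$ is an interval with at most $C$ thin positions, then
\begin{equation}\label{eq:farey}
\sum_{r\in\FF(Y)}\Theta_J(r)\ll_C Y^{\eta}\qquad(1\le Y\le K^{c|J|}).
\end{equation}
Indeed, $J$ contains $t=t(K,1,\eta/2)$ disjoint intervals $[i,i+\ell)$ with $\ell=\lceil2\log_KY\rceil$. The factor belonging to such an interval depends only on $K^ir$ modulo $1$. Apply Lemma \ref{lem:moment} to it with $\Gamma=K^{-i}\FF(Y)$, and then use H\"older's inequality.

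From now on $d=\deg P\ge2$. Define the height
\[
H(\theta)=\min_{q\ge1}\max(q,\ x^d\|q\theta\|).
\]
We need the log-free form of Weyl's inequality. There is $c_0=c_0(d)>0$ such that, for functions $|f_i|\le1$ supported on $|z|\ll x$,
\begin{equation}\label{eq:weyl}
\sum_{z_1,\dots,z_d}f_1(z_1)\cdots f_d(z_d)\,e(\theta z_1\cdots z_d)\ll x^dH(\theta)^{-c_0}.
\end{equation}
We recall the standard proof. If the sum has size $\delta x^d$, then \eqref{eq:box} shows that $\|\theta h_2\cdots h_d\|\ll\delta^{-O(1)}/x$ for $\gg\delta^{O(1)}x^{d-1}$ tuples with $|h_i|\ll x$. Vinogradov's lemma \cite[Lemma 3.2]{GT} says that if $\|\alpha h\|\le\delta_1$ for $\delta_2x$ positive integers $h\le x$, where $4\delta_1\le\delta_2<1/2$, then $\|q\alpha\|\ll\delta_1\delta_2^{-O(1)}/x$ for some $1\le q\ll\delta_2^{-O(1)}$. Apply it to $h_2,\dots,h_d$ in turn, fixing a popular $q$ each time. This gives $H(\theta)\ll\delta^{-O(1)}$. The size conditions can fail only when $\delta\ll x^{-c}$, and then the conclusion follows from $H(\theta)\le x^d$.

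The next lemma is a variant, for arbitrary boxes, of Green's estimate \cite[Proposition 2.1]{Green}. The splitting of the positions modulo $d$, and the idea of then passing to sums of several copies, come from his proof.

\begin{lemma}\label{lem:weyl}
Suppose that $B$ has at most $C$ thin positions. If $R$ is a real polynomial of degree at most $d$ in which $z^d$ has coefficient $\theta/d!$, then
\[
|\E\,e(R(X))|\ll_C H(\theta)^{-c}.
\]
\end{lemma}

\begin{proof}
Let $J_1,\dots,J_d$ be the residue classes of positions modulo $d$. Then $R(X)$ equals $\theta X_{J_1}\cdots X_{J_d}$ plus terms that each omit some $X_{J_i}$. By \eqref{eq:box},
\[
|\E\,e(R(X))|^{2^d}\le V:=\E\,e(\theta h_1\cdots h_d),
\]
where the $h_i$ are independent and $h_i$ has characteristic function $\Theta_{J_i}^2\ge0$.

Take $\eta=c_0/(20d)$ and $t$ as in Lemma \ref{lem:moment}, and let $g_i$ be a sum of $t$ independent copies of $h_i$. Jensen's inequality, applied to one variable at a time, gives
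\[
V^{t^d}\le\E\,e(\theta g_1\cdots g_d).
\]
Put $H=H(\theta)$. The point masses of $g_i$ are at most $\int_0^1\Theta_{J_i}^{2t}\ll x^{\eta-1}$. If $H>x^{1/10}$, then \eqref{eq:weyl} bounds the last average by $O(H^{10d\eta-c_0})$, and we are done.

Suppose that $H\le x^{1/10}$. Write $\theta=a/q+\beta$ with $q\le H$ and $|\beta|\le Hx^{-d}$. Fix a Schwartz function $\psi\ge0$ of integral $1$ whose Fourier transform is supported in $[-1,1]$, and put $Z=x/(qH^2)$. Let $z_1,\dots,z_d$ be further independent integer variables, each taking the value $z$ with probability $\psi(z/Z)/Z$. By Poisson summation this is a probability distribution, and its characteristic function vanishes when $\|\gamma\|>1/Z$.

Put $g_i'=g_i+qz_i$. Then $g_i'\equiv g_i\pmod q$ and $\E|qz_i|\ll x/H^2$. So replacing every $g_i$ by $g_i'$ changes the average by $O(1/H)$. Restricting to $|g_i'|\le(t+1)x$ changes it by $O(1/H)$ as well.

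The point masses of $g_i'$ are at most
\[
\sum_{b=0}^{q-1}\int_{|\gamma-b/q|\le H^2/x}\Theta_{J_i}(\gamma)^{2t}\,d\gamma .
\]
In the product defining $\Theta_{J_i}$, keep only the positions $l$ with $K^l<4q$ and those with $K^l\ge x/(2KH^2)$. These two groups are disjoint. By Lemma \ref{lem:moment}, the maxima of the first group on the $q$ intervals have sum $O(q^\eta)$, and the second group has integral $O(H^{2\eta}/x)$ over each interval. So the point masses are $O(H^{3\eta}/x)$, and \eqref{eq:weyl} again finishes the proof.
\end{proof}

We majorize the primes by Selberg's weight, in the form used by Ramar\'e and Ruzsa \cite{RR}. With both sums over $q\le R$ coprime to $k$, put
\[
G=\sum_q\frac{\mu(q)^2}{\varphi(q)}\asymp\log R,\qquad
\nu(m)=\frac1G\Big(\sum_q\frac{\mu(q)c_q(m)}{\varphi(q)}\Big)^2 .
\]
Then $\nu\ge0$, and $\nu(p)=G$ for primes $p>R$. Expanding the square with $c_p^2=(p-1)+(p-2)c_p$ gives
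\begin{equation}\label{eq:sieve}
\nu=\sum_{q\le R^2,\ (q,k)=1}b_qc_q,\qquad |b_q|\le\mu(q)^2\prod_{p\mid q}\frac3{p-1}.
\end{equation}
Indeed, a prime $p\mid q$ divides the first modulus, the second, or both, and each case has weight at most $1/(p-1)$. The remaining common factor of the two moduli contributes at most $G$.

\begin{proposition}\label{prop:mean}
There are $c_1>0$ and $h\ge1$ such that, if $R=x^{c_1}$ and $B$ has at most $C$ thin positions, then
\[
\int_0^1\big|\E\,\nu(X)e(\theta P(X))\big|^{2h}\,d\theta\ll_C x^{-d}.
\]
The constant $c_1$ may be taken arbitrarily small.
\end{proposition}

\begin{proof}
For $Y=1,2,4,\dots$ let $\nu_Y$ be the part of \eqref{eq:sieve} with $Y\le q<2Y$, and put $A_Y=|\E\,\nu_Y(X)e(\theta P(X))|$. Let $H=H(d!\,a_d\theta)$, where $a_d$ is the leading coefficient of $P$. Expand the Ramanujan sums into linear phases. Since $d\ge2$, Lemma \ref{lem:weyl} gives
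\begin{equation}\label{eq:A1}
A_Y\ll Y^2H^{-c}.
\end{equation}
We claim that also
\begin{equation}\label{eq:A2}
A_Y\ll Y^{-c}.
\end{equation}

Let $s=d+1$, and divide the positions into intervals $J_0,\dots,J_s$ of nearly equal length. Each monomial of $P(X)$ omits one of $X_{J_1},\dots,X_{J_s}$. Apply \eqref{eq:box} for fixed $X_{J_0}$, and then Jensen's inequality. This gives $A_Y^{2^s}\le\E\,\Psi(z)$, where
\[
\Psi(z_0,\dots,z_s)=\prod_{\omega\in\{0,1\}^s}\nu_Y(z_0+\omega_1z_1+\dots+\omega_sz_s).
\]
Here $z_0=X$ and $z_i=X'_{J_i}-X_{J_i}$, with $X'$ an independent copy of $X$. The function $\Psi$ is periodic, and its frequencies $\sigma\in\T^{s+1}$ have order at most $(2Y)^{2^s}$ and coprime to $k$. By independence,
\begin{equation}\label{eq:Psi}
\E\,\Psi(z)\le\max_\sigma|\widehat\Psi(\sigma)|\ \prod_{i=0}^s\ \sum_{r\in\FF((2Y)^{2^s})}\Theta_{J_i}(r).
\end{equation}

To bound $\widehat\Psi(\sigma)$, expand it as a sum over moduli $q_\omega\in[Y,2Y)$. By the Chinese remainder theorem each term is $\prod b_{q_\omega}$ times a product of averages modulo primes $p$. Suppose that $p$ divides exactly $j$ of the moduli.
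\begin{itemize}
\item If $j=0$, the average is at most $1$ in absolute value.
\item If $j=1$, it is at most $1$, and it vanishes unless $p$ divides the order of $\sigma$.
\item If $j\ge2$, it is $O(p^{j-2})$. This is because $|c_p(m)|\le1+p\,1_{p\mid m}$ and any two of the linear forms are independent modulo $p$.
\end{itemize}
Multiply each term by $Y^{-1/2}\prod_\omega q_\omega^{2^{-s-1}}\ge1$, and then drop the size conditions on the moduli. By \eqref{eq:sieve},
\[
|\widehat\Psi(\sigma)|\le Y^{-1/2}\prod_p\big(1+O(p^{-3/2})\big)\prod_{p\mid\operatorname{ord}\sigma}O(1)\ll Y^{-1/3}.
\]
If $c_1$ is small enough, then \eqref{eq:farey} bounds the product in \eqref{eq:Psi} by $O(Y^{1/6})$. This proves \eqref{eq:A2}.

Summing the smaller of \eqref{eq:A1} and \eqref{eq:A2} over $Y$ gives $|\E\,\nu(X)e(\theta P(X))|\ll H^{-c}$. The set of $\theta\in\T$ with $H\le Z$ has measure $O(Z^2x^{-d})$, so any $h>1/c$ will do.
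\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cheb}]
The gcd condition is clearly necessary. Assume that it holds, and choose $K$ as in Lemma \ref{lem:auto}(c).

We first show that a box $B$ with $t$ thin positions contains $O((t+1)|B|/n)$ primes. It has an interval $J$ of at least $n/(t+1)-1$ positions, none of them thin, and we may assume that $|J|$ is large. Take $R=K^{c|J|}$ with $c$ small. Then \eqref{eq:farey} and \eqref{eq:sieve} give $\E\,\nu(X)\ll1$. So $B$ contains $O(R+|B|/|J|)$ primes, and the claim follows because $|B|\ge2^{|J|}$.

By Lemma \ref{lem:auto}(c) and the hypothesis on $S$, there is therefore a constant $C$ such that the boxes with more than $C$ thin positions contain at most half of the primes of $S$ below $x$. Hence, for every large $n$, some box $B\subseteq S$ with at most $C$ thin positions contains $\gg|B|/n$ primes.

Now take $R=x^{c_1}\le2^{n/2}$ as in Proposition \ref{prop:mean}, and let $A$ be the set of primes in $B$ that exceed $R$. Then $|A|\gg|B|/G$, since $|B|\ge2^{n-C}$. The number of solutions in $A$ of
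\[
P(p_1)+\dots+P(p_h)=P(p_{h+1})+\dots+P(p_{2h})
\]
is at most $(|B|/G)^{2h}$ times the integral in the proposition, so it is $O(|A|^{2h}x^{-d})$. By Cauchy--Schwarz, the left side takes $\gg x^d$ distinct values, all of size $O(x^d)$. So the set $T$ of sums of $h$ elements of $P(S\cap\PP)$ has positive lower density.

By the gcd condition, some two consecutive integers $a,a+1$ are finite sums of elements of $P(S\cap\PP)$. The set $\{0,1\}\cup((T-a)\cap\N)$ has positive Schnirelmann density, so it is a basis of some order $j$ \cite[Chapter 7]{Nat}. Every integer $\ge ja$ is then a sum of $j$ elements of $T\cup\{a,a+1\}$.
\end{proof}

\section{Products of functions of the digits}\label{sec:prod}

A \emph{product function} has the form $f(m)=\prod_{i<n}f_i(m[i])$ on $[0,x)$, with $|f_i|\le1$, and vanishes for $m\ge x$. Assume that $400\mid n$, and put
\[
Y=x^{1/20},\qquad Q=x^{3\lambda/8000},\qquad\FF=\FF(Q),\qquad I=[n/20,\,19n/20).
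\]
We call $o=m-m_I$ the \emph{outer part} of $m$. The integers with a given outer part form one residue class modulo $Y$ in an interval of length $x/Y$. Let $\Lambda_o(r)$ be the average of $\Lambda(m)e(rm)$ over these integers, and define
\[
\Lambda^\sharp(m)=\sum_{r\in\FF}\Lambda_{m-m_I}(r)\,e(-rm).
\]

\begin{proposition}\label{prop:prod}
For every product function $f$,
\[
\sum_{m<x}\big(\Lambda(m)-\Lambda^\sharp(m)\big)f(m)\ll x^{1-25\eps}.
\]
\end{proposition}

A product function in base $K$ is also one in base $L=x^{1/400}$. For the rest of this section, digits are taken in base $L$. So there are $400$ positions, and $I=[20,380)$. Put $y=L^{\lambda/20}$, so that $Q=y^3$. Every prime power that exactly divides $L$ is at least $L^\lambda>Q$. Hence
\begin{equation}\label{eq:clear}
q/\gcd(q,L)\text{ is coprime to }k\qquad(q\le Q).
\end{equation}

For a set $J$ of positions, let $f_J(m)=\prod_{i\in J}f_i(m[i])$ and $\widehat f_J(r)=\E\,f_J(m)e(-rm_J)$, the average being over all digits in $J$. Define, for $m<x$,
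\[
F_J(m)=f_{J^c}(m)\sum_{r\in\FF}\widehat f_J(r)e(rm_J).
\]
Expanding the definitions shows that $\sum\Lambda^\sharp f=\sum\Lambda F_I$. So we must bound $\sum\Lambda\cdot(f-F_I)$.

If $J$ is an interval, apply Cauchy--Schwarz and then \eqref{eq:LS} to its two halves. This gives
\begin{equation}\label{eq:l1}
\sum_{r\in\FF(Z)}|\widehat f_J(r)|\ll1\qquad\text{when }Z^2\le L^{\lfloor|J|/2\rfloor}.
\end{equation}
In particular, $F_J$ is bounded when $|J|\ge2$.

In a bilinear sum we shall pass from $f$ to $F_I$ by enlarging $J$ one digit at a time. Every step uses the next lemma. Its two shifts, which remove the high and the low digits, are those of Mauduit and Rivat \cite{MR15}.

\begin{lemma}\label{lem:bilinear}
Let $x^{1/6}\le M\le N$ and $x/L\le MN\le x$. Let $U\le Z_0<Z\le V$ be powers of $L$ with
\[
U\le M/y^4,\qquad My^4\le V\le x/L^{19},\qquad L^{20}\le Z\le L^4Z_0,
\]
and suppose that $Z\le L^8U$ or $Z\ge L^6M$. Let $g,h,w$ be bounded functions such that $g$ has period $U$, $h$ is constant on each interval $[iV,(i+1)V)$, and $w(m)$ depends only on $\lfloor m/Z_0\rfloor$ modulo $Z/Z_0$. Put
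\[
\widehat w(j)=\E_{0\le i<Z/Z_0}\,w(iZ_0)e(-ijZ_0/Z).
\]
Let $\theta$ be real. Call an integer $j$ \emph{major} if $|j|\le yZ/Z_0$ and $\|qU(\theta+j/Z)\|\le y^6U/V$ for some $1\le q\le Q$. If
\begin{equation}\label{eq:major}
\sum_{j\text{ major}}|\widehat w(j)|^2\ll y^{-6},
\end{equation}
then for all $|\alpha_u|,|\beta_v|\le1$,
\[
\mathcal B:=\E_{M<u\le2M}\,\E_{N<v\le2N}\ \alpha_u\beta_v\,(ghw)(uv)\,e(\theta uv)\ll x^{o(1)}y^{-1/4}.
\]
\end{lemma}

\begin{proof}
We use the standard estimate
\begin{equation}\label{eq:min}
\frac1A\sum_{|s|\ll A}\min\Big(1,\frac1{B\|s\alpha+\gamma\|}\Big)\ll\Big(\frac1q+\frac1A+\frac1B+\frac q{AB}\Big)\log 2q,
\end{equation}
valid for all real $\gamma$ when $|\alpha-a/q|\le q^{-2}$ and $(a,q)=1$; see \cite[Chapter 13]{IK}.

\emph{Smoothing.} Regard $w$ as a step function of $m/Z\in\T$, and replace it by its Fej\'er mean of degree $\Omega=\lfloor yZ/Z_0\rfloor\le yL^4$. The error at $m$ is $O(\min(1,1/(y\|m/Z_0\|)))$. By the divisor bound, this changes $\mathcal B$ by $O(x^{o(1)}/y)$. So we may replace $w(m)e(\theta m)$ by a bounded function
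\[
\Phi(m)=\sum_{|j|\le\Omega}a_j\,e((\theta+j/Z)m),\qquad |a_j|\le|\widehat w(j)|,\qquad\sum_j|a_j|^2\ll1 .
\]

\emph{Shifting.} Put $A=\lfloor M/(yU)\rfloor$ and $B=\lfloor V/(yM)\rfloor$. Then $A,B\gg y^3$ and $B\le N/y$. At a cost of $O(1/y)$, replace $(u,v)$ by $(u+sU,v+t)$ and average over $1\le s\le A$ and $1\le t\le B$.

The value $g((u+sU)(v+t))$ does not depend on $s$. Also $h((u+sU)(v+t))=h((u+sU)v)$ unless $(u+sU)v$ is within $3V/y$ of a multiple of $V$. By the divisor bound this exception has probability $O(x^{o(1)}/y)$. Now apply \eqref{eq:box} in $s$ and $t$, and shift $u,v$ back. We obtain
\begin{equation}\label{eq:four}
|\mathcal B|^4\ll\frac{x^{o(1)}}y+\Big|\E\,\Phi(uv)\,\overline{\Phi(u(v+t))}\ \overline{\Phi((u+sU)v)}\,\Phi((u+sU)(v+t))\Big| .
\end{equation}
Here $s$ is now the difference of two independent uniform elements of $[1,A]$, and $t$ is the corresponding difference for $[1,B]$.

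Put $D=Z/U$. If $D\le L^8$, discard the $s$ with $\gcd(s,D)>y$. Otherwise discard the $s$ with $|s|<A/y$. In either case the cost is $O(x^{o(1)}/y)$.

Expand the four factors in \eqref{eq:four} with indices $j_1,\dots,j_4$. The coefficients have total absolute value $O(\Omega^2)$, and the phase is
\[
\frac{(j_1-j_2-j_3+j_4)uv+(j_4-j_2)ut+(j_4-j_3)sUv}Z+\Big(\theta+\frac{j_4}Z\Big)Ust .
\]

\emph{Terms with $j_1-j_2-j_3+j_4\ne0$.} The coefficient of $uv$ has denominator between $Z/(4\Omega)$ and $Z$. By \eqref{eq:min}, the average over $u,v$ is
\[
\ll\Big(\frac\Omega Z+\frac1M+\frac Z{MN}\Big)\log x\ll\Omega L^{-18}\log x .
\]
These terms contribute $O(\Omega^3L^{-18}\log x)=O(1/y)$.

\emph{The remaining terms.} Put $\tau=j_4-j_3=j_2-j_1$. The average over $v$ is $\E_v\,e(\tau sv/D)$. We claim that it is $O(L^{-17})$ unless $\tau$ lies in a set $\mathcal T$ that is independent of $s$ and has size $O(x^{o(1)}y^2)$.

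If $D\le L^8$, the average is $O(D/N)$ unless $D\mid\tau s$. In that case $\tau$ is a multiple of $D/l$ for some divisor $l\le y$ of $D$. Since $|\tau|\le2yD$, the claim holds. If $D>L^8$, then $Z\ge L^6M$. For $\tau\ne0$ we then have $M/(y^2Z)\ll|\tau s/D|\le1/2$, so the average is $O(y^2Z/(MN))$, and we may take $\mathcal T=\{0\}$.

The terms with $\tau\notin\mathcal T$ contribute $O(\Omega^2L^{-17})=O(1/y)$. For $\tau\in\mathcal T$, bound the average over $v$ by $1$. Since $\sum_j|a_ja_{j+\tau}|\ll1$, the terms with this value of $\tau$ contribute
\[
\ll\sum_j|a_{j-\tau}a_j|\,\kappa(j)\ll\Big(\sum_j|a_j|^2\kappa(j)^2\Big)^{1/2},
\]
where
\[
\kappa(j)=\sup_\gamma\,\E_s\big|\E_t\,e\big(t(\gamma+sU(\theta+j/Z))\big)\big| .
\]
By Dirichlet's theorem there is $q\le AB/y^3$ with $\|qU(\theta+j/Z)\|\le y^3/(AB)\ll y^5U/V$. If $j$ is not major, then $q>y^3$, and \eqref{eq:min} gives $\kappa(j)\ll y^{-3}\log x$. For major $j$ we use $\kappa(j)\le1$ and \eqref{eq:major}. So each $\tau\in\mathcal T$ contributes $O(y^{-3}\log x)$, and the right side of \eqref{eq:four} is $O(x^{o(1)}/y)$.
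\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prod}]
Put $F=f-F_I$. Multiplying $f_0$ by the indicator of coprimality to $k$ changes $\sum\Lambda F$ by $O(\log x)$. So we may assume that $F$ is supported on integers coprime to $k$.

Apply Vaughan's identity \cite[Chapter 13]{IK} with both cut-offs equal to $x^{1/5}$, and split the bilinear sums into dyadic ranges. Ranges with $MN<x/L$ are negligible. Since $y^{1/4}=x^{\lambda/32000}$ and $25\eps=\lambda/40000$, it suffices to prove
\begin{gather}
\sum_{u\le x^{1/5},\ (u,k)=1}\ \max_z\Big|\sum_{m\le z,\ u\mid m}F(m)\Big|\ll x/y,\label{eq:I}\\
\E_{M<u\le2M}\,\E_{N<v\le2N}\ \alpha_u\beta_vF(uv)\ll x^{o(1)}y^{-1/4},\label{eq:II}
\end{gather}
with $M,N,\alpha_u,\beta_v$ as in Lemma \ref{lem:bilinear}.

For \eqref{eq:I}, cut the inner sum into complete intervals of length $x/Y$, with an error $O(x/(uY))$. Fix the outer part, and detect $u\mid m$ by the characters $e(\gamma m)$ with $u\gamma\in\Z$. The Fourier coefficient of $f_I-\sum_r\widehat f_I(r)e(rm_I)$ at $\gamma$ is
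\[
\widehat f_I(\gamma)1_{\gamma\notin\FF}+O(uQx^{-9/10}).
\]
A fraction $\gamma\notin\FF$ that occurs here has denominator greater than $Q$, and this denominator divides $u$. So the left side of \eqref{eq:I} is
\[
\ll\frac{x\log x}Q\sum_{\gamma\in\FF(x^{1/5})}|\widehat f_I(\gamma)|+Qx^{1/2}+\frac{x\log x}Y .
\]
By \eqref{eq:l1} this is $O(x/y)$.

For \eqref{eq:II}, choose the integer $l$ with $L^{l-1/2}\le M<L^{l+1/2}$. We pass from $f$ to $F_I$ in three stages, and bound each difference by Lemma \ref{lem:bilinear}. Each time, $w$ involves a short window of digits, while $g$ and $h$ collect the remaining factors at lower and higher positions.

\emph{Stage 1: from $f$ to $F_J$ with $J=[l-1,l+1)$.} We have $f-F_J=f_{J^c}\psi$, where $\psi=f_J-\sum_r\widehat f_J(r)e(rm_J)$. Take
\[
w=f_{l-2}\,\psi\,f_{l+1},\qquad U=Z_0=L^{l-2},\qquad Z=V=L^{l+2},\qquad\theta=0 .
\]
There are $O(y^{13})$ major $j$. For each of them, $j/Z=a/(qU)+O(y^6/Z)$ with $q\le Q$. Now $m_J$ is a multiple of $UL$ and is less than $Z/L$. So \eqref{eq:clear} gives $r\in\FF$ with $e(jm_J/Z)=e(rm_J)+O(y^6/L)$ for all $m$. By \eqref{eq:l1} and the spacing of $\FF$, we have $\E\,\psi(m)e(-rm_J)\ll Q^2/L^2$. The average defining $\widehat w(j)$ factors over the three parts of the window, so $\widehat w(j)\ll y^6/L$. As $L\ge y^{20}$, condition \eqref{eq:major} holds.

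\emph{Adding one position.} Let $J'=J\cup\{i\}$ with $i\notin J$. Then
\[
F_J(m)-F_{J'}(m)=\sum_{r\in\FF}\widehat f_J(r)\,e(rm)\,f^{(r)}_{(J')^c}(m)\,\psi_r(m[i]).
\]
Here $f^{(r)}$ is the product function $f(m)e(-rm)$, and $\psi_r$ is $f^{(r)}_i$ minus its mean. By \eqref{eq:l1} it suffices to treat a single $r$. We take $\theta=r$.

\emph{Stage 2: $J=[l-1,i)$, for $i=l+1,\dots,379$.} Take
\[
w=\psi_rf^{(r)}_{i+1},\qquad U=L^{l-1},\qquad Z_0=L^i,\qquad Z=V=L^{i+2}.
\]
Since $U\ge M/L^2$, one of the two alternatives for $Z$ in the lemma holds. If $j$ is major, then $|rU+jU/Z-a/q|\le y^6U/Z$ for some $q\le Q$, and $|jU/Z|\le y/L^2$. Hence $|rU-a/q|<Q^{-2}$, which forces $rU=a/q$ and so $|j|\le y^6$. As $\psi_r$ has mean zero, $\widehat w(j)\ll|j|/L$. Thus \eqref{eq:major} holds.

\emph{Stage 3: $J=[i+1,380)$, for $i=l-2,\dots,20$.} Take
\[
w=f^{(r)}_{i-1}\psi_r,\qquad U=Z_0=L^{i-1},\qquad Z=L^{i+1},\qquad V=L^{380}.
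\]
If $j$ is major, then $|rU+j/L^2-a/q|<(QL)^{-2}$ for some $q\le Q$. So $j/L^2=a/q-rU$. By \eqref{eq:clear}, the denominator of $j/L$ is coprime to $k$, that is, $L\mid j$. Then $\widehat w(j)=0$, because $\psi_r$ has mean zero.

After fewer than $400$ steps we reach $J=I$. This proves \eqref{eq:II}.
\end{proof}

\section{Sums of three primes}\label{sec:three}

In this section we prove Theorem \ref{thm:three}. We return to base $K$ and keep the notation $Y,Q,\FF,I$. As in the work of Bourgain \cite{Bou} and Swaenepoel \cite{Swa}, the outer digits are handled by zeros of $L$-functions to powerful moduli.

\begin{lemma}\label{lem:zeros}
Uniformly in the outer part $o$, and for $r\in\FF$ with denominator $q$:
\begin{itemize}
\item[(a)] $\sum_{r\in\FF}|\Lambda_o(r)|^2\ll\log^2x$, and $\sum_{m<x}|\Lambda^\sharp(m)|^2\ll x\log^2x$;
\item[(b)] $\Lambda_o(r)\ll q^{-1/2}\log^{16}x$;
\item[(c)] if $q\le\log^{100}x$, then
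\[
\Lambda_o(r)=1_{(o,K)=1}\frac K{\varphi(K)}\frac{\mu(q)}{\varphi(q)}+O\big(e^{-(\log x)^{1/6}}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:LS} and its dual. For (b) and (c) we may assume that $(o,K)=1$, since powers of primes dividing $qK$ are negligible.

For a character $\chi$ modulo $qY\le x^{0.051}$, let $\Delta(\chi)$ be the sum of $\Lambda\chi$ over the interval of length $x/Y$ determined by $o$, with $x/Y$ subtracted if $\chi$ is principal. The explicit formula, truncated at height $T=x^{0.11}$, gives
\[
\sum_\chi|\Delta(\chi)|\ll\sum_\chi\ \sum_{|\operatorname{Im}\rho|\le T}(x/Y)^{\max(\operatorname{Re}\rho,1/2)}+x^{0.942},
\]
where $\rho$ runs over the non-trivial zeros of $L(s,\chi)$. For $\sigma\ge1/2$, the total number of these zeros with $\operatorname{Re}\rho\ge\sigma$ is $O((qYT)^{3(1-\sigma)}\log^{14}x)$ by \cite[Theorem 12.1]{Mon}. Note that $(qYT)^3\le x^{1/2}$. So if no zero has real part greater than $1-\kappa$, where $0\le\kappa\le1/2$, then
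\begin{equation}\label{eq:Delta}
\sum_\chi|\Delta(\chi)|\ll\frac xY\big(x^{-0.45\kappa}\log^{15}x+x^{-0.008}\big).
\end{equation}

On the integers coprime to $qY$, expand $1_{m\equiv o\ (Y)}e(rm)$ in characters. By the bound for Gauss sums, every coefficient is at most $\sqrt q/\varphi(qY)$ in absolute value. The principal character has coefficient $\mu(q)/\varphi(qY)$. Part (b) now follows from \eqref{eq:Delta} with $\kappa=0$.

For (c) we use Iwaniec's theorem \cite[Theorem 2]{Iwa}. For a modulus $q'\ge3$ with squarefree kernel $q_0$, and with $\ell=\log q'(T+3)$, the $L$-functions modulo $q'$ have no zero with
\[
|\operatorname{Im}\rho|\le T,\qquad\operatorname{Re}\rho>1-\frac c{\log q_0+(\ell\log2\ell)^{3/4}},
\]
except possibly one real zero of a real character. For $q'=qY$, a real character has conductor $O(\log^{100}x)$, so Siegel's theorem deals with the exception. Hence \eqref{eq:Delta} holds with $\kappa\gg(\log x)^{-4/5}$, which gives (c).
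\end{proof}

Put $\delta=10\eps$. If the automaton for $S$ has $s$ states, fix $K$ with $3s^3\le K^{\delta/2}$, and let
\[
W=\prod_{p\le2K^2}p .
\]
Given $N$, let $n$ be the least multiple of $400$ with $x=K^n>N$.

Leng and Sawhney \cite{LS} condition on the carries in an addition. We condition on the states as well. That is, we sort the solutions of $m_1+m_2+m_3=N$ in $S$ by the carries and by the box of $S$ containing each summand. This gives at most $x^{\delta/2}$ \emph{cells}, each of the form
\[
\CC=\{(m_1,m_2,m_3)\in B_1\times B_2\times B_3:\ m_1[i]+m_2[i]+m_3[i]=t_i\text{ for all }i\}.
\]
A cell is a product of sets $\CC_i$ of digit triples, and $|\CC_i|\le K^2$. Call it \emph{large} if $|\CC|\ge x^{2-\delta}$. For $\sigma\in\T^2$ and a set $J$ of positions, put
\[
\Theta_J(\sigma)=\prod_{i\in J}\big|\E_{(d_1,d_2,d_3)\in\CC_i}\,e\big(K^i(\sigma_1d_1+\sigma_2d_2)\big)\big| .
\]

\begin{lemma}\label{lem:cell}
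Let $\CC$ be large, and let $\sigma$ denote a point of $\T^2$ of finite order coprime to $k$.
\begin{itemize}
\item[(a)] For $2\le Z\le8Q^3$ we have $\sum_{\operatorname{ord}\sigma\le Z}\Theta_I(\sigma)\ll Z^{4\delta}$.
\item[(b)] If $\operatorname{ord}\sigma\le\log^{300}x$ and this order has a prime factor not dividing $W$, then $\Theta_I(\sigma)\ll e^{-\sqrt{\log x}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\ell=\lceil2\log_KZ\rceil$. Then $I$ contains at least $n/(2\ell)+1$ disjoint intervals $J$ of length $\ell$. The points $\sigma$ are $Z^{-2}$-separated and are permuted by multiplication by $K$. So \eqref{eq:LS} gives
\[
\sum_\sigma\Theta_J(\sigma)^2\ll\Delta_J:=\prod_{i\in J}\frac{K^2}{|\CC_i|}.
\]
The numbers $\Delta_J$ are at least $1$, and their product is at most $x^\delta$. Hence two of them are at most $K^{2\delta\ell}\ll Z^{4\delta}$. Apply Cauchy--Schwarz to these two intervals.

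(b) Call a position $i$ good if $|\CC_i|>K$. At most $\delta n$ positions are bad. At a good position the pairs $(d_1,d_2)$ are not collinear, so two of their differences have a non-zero determinant dividing $g=(2K^2)!$. The factor of $\Theta_I$ at this position is therefore at most $1-c\|K^ig\sigma\|^2$, where we use the maximum norm on $\T^2$.

By hypothesis $K^ig\sigma\ne0$, so $\|K^ig\sigma\|\ge\log^{-300}x$ for every $i$. Put $\ell=\lceil300\log_K\log x\rceil+1$. Any $\ell$ consecutive positions include one with $\|K^ig\sigma\|\ge1/(2K)$, since otherwise the norm would be multiplied by $K$ at each step.

Divide $I$ into intervals of length $2\ell$. At least $n/(5\ell)$ of them contain at most $5\delta\ell$ bad positions. In such an interval, choose $i$ in the upper half with $\|K^ig\sigma\|\ge1/(2K)$, and then a good position $i'\in[i-5\delta\ell,i]$. We have
\[
\|K^{i'}g\sigma\|\gg K^{-5\delta\ell}\gg(\log x)^{-1/50}.
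\]
Thus $\Theta_I(\sigma)\le\exp(-c(n/\ell)(\log x)^{-1/25})$, which is enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The cells that are not large contribute $O(x^{2-\delta/2}\log^3x)=O(N^{2-4\eps})$ to each side. Let $\CC$ be large, and let $\CC^*$ be the set of its triples with $(m_1m_2m_3,W)=1$. We shall prove that
\begin{equation}\label{eq:cell}
\sum_\CC\Lambda(m_1)\Lambda(m_2)\Lambda(m_3)=\mathfrak S(N)|\CC^*|+O(|\CC|/\log x).
\end{equation}
This suffices. If $\CC^*$ is non-empty, then $|\CC|\ll|\CC^*|$ by Lemma \ref{lem:group} applied to $(\Z/W\Z)^3$. If $\CC^*$ is empty, then in every non-zero term some $m_j$ is a power of a prime dividing $W$, so the sum is $O(x\log^4x)$.

For $\xi\in\T^n$, the function $1_{B_j}(m)e(\sum_i\xi_im[i])$ is a product function. Detect the $n$ equations that define $\CC$ by integrating over $\xi$, and replace $\Lambda$ by $\Lambda^\sharp$ in one variable at a time. Proposition \ref{prop:prod} bounds the changed factor uniformly in $\xi$. Parseval's identity on $\T^n$ and Lemma \ref{lem:zeros}(a) bound the other two. The total error is $O(x^{2-25\eps}\log^2x)=O(|\CC|/\log x)$.

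Now fix the outer parts $o_1,o_2,o_3$, and let $\E$ be the average over the digits of $\CC$ in $I$. Then
\begin{equation}\label{eq:triple}
\E\prod_{j=1}^3\Lambda^\sharp(m_j)=\sum_{r_1,r_2,r_3\in\FF}\ \prod_{j=1}^3\Lambda_{o_j}(r_j)\ \E\,e(-r_1m_1-r_2m_2-r_3m_3).
\end{equation}
Since $m_1+m_2+m_3=N$, the last average has absolute value $\Theta_I(\sigma)$, where $\sigma=(r_1-r_3,r_2-r_3)$.

Consider the triples whose largest denominator lies in $(Z,2Z]$. For them $\operatorname{ord}\sigma\le8Z^3$. For fixed $\sigma$, any one of the $r_j$ determines the other two. Use Lemma \ref{lem:zeros}(b) for the largest denominator, and Cauchy--Schwarz with Lemma \ref{lem:zeros}(a) for the others. By Lemma \ref{lem:cell}(a), these triples contribute $O(Z^{12\delta-1/2}\log^{18}x)$. So, with an error $O(1/\log x)$, we may restrict \eqref{eq:triple} to denominators at most $\log^{100}x$.

In this range insert Lemma \ref{lem:zeros}(c), after which only squarefree denominators remain. By Lemma \ref{lem:cell}(b), we may discard the triples with $W\sigma\ne0$. The surviving triples have the form $r_j=r_j'+r$. Here the denominator of $r_j'$ divides $W'=W/\gcd(W,K)$, and the denominator of $r$ is coprime to $W$. The sum over $r$ converges absolutely, and completing it costs $O(1/\log x)$. So \eqref{eq:triple} equals
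\[
\E\prod_{j=1}^3\Big(1_{(m_j,K)=1}\frac K{\varphi(K)}\sum_{q\mid W'}\frac{\mu(q)c_q(m_j)}{\varphi(q)}\Big)\sum_{(q,W)=1}\frac{\mu(q)c_q(N)}{\varphi(q)^3}+O\Big(\frac1{\log x}\Big).
\]
The $j$-th factor in the product is $1_{(m_j,W)=1}W/\varphi(W)$, and the last sum is the Euler product in $\mathfrak S(N)$. Averaging over the outer parts gives \eqref{eq:cell}.
\end{proof}

\section{The first main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be the integer given by Theorem \ref{thm:three}. We use \eqref{eq:hyp} only for this $W$. Summing that theorem over $N\le3z$ gives
\[
\Big(\sum_{m\in S,\ m\le3z}\Lambda(m)\Big)^3\ge c\,\pi_{S_W}(z)^3-O(z^{3-4\eps})\gg\pi_{S_W}(z)^3 .
\]
Proper prime powers are negligible here, and $\pi_{S_W}(z)\gg\pi_{S_W}(3z)$ by Lemma \ref{lem:auto}(a). Therefore
\begin{equation}\label{eq:cheb}
\pi_{S_W\cap\PP}(z)\gg\pi_{S_W}(z)/\log z .
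\end{equation}
All but finitely many of these primes are coprime to any given integer. So \eqref{eq:hyp} for this one $W$ implies \eqref{eq:hyp} for every $W$. To decide the hypothesis, we compute $W$ and compare the algebraic numbers $k^{\dim S_W}$ and $k^{1-\eps}$.

The gcd condition is necessary, so assume that it holds. It does hold for $P(m)=m^d$, since $S$ contains two distinct primes.

If $\deg P\ge2$, let $S'$ be the union of $S_W$ with the primes of $S$ that divide $W$. This set is automatic, and $S'\cap\PP=S\cap\PP$. By \eqref{eq:cheb}, Theorem \ref{thm:cheb} applies to $S'$ and gives the result.

It remains to treat $P(m)=a_1m+a_0$. Apply Lemma \ref{lem:auto}(b) to $S_W$ with $\alpha'=1-\eps$. This gives a new base $K$, which we take so large that $K^{\eps/2}>6$, and a digit set $D$. Call $t\in[0,3K)$ popular if it is the sum of at least $|D|^3/(6K)$ triples from $D$. The popular values account for at least half of all triples, and each accounts for at most $|D|^2$. So there are two distinct popular values $t,t'$. Consider the integers
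\[
N=3a+b\sum_{i<n}t_iK^i+3b'K^n,\qquad t_i\in\{t,t'\}.
\]
Each satisfies $N\ll K^n$ and $R_W(N)\ge K^{(2-7\eps/2)n}$. In Theorem \ref{thm:three}, the triples that involve a proper prime power or a prime $p\le|a_0|$ contribute $O(N^{3/2}\log^3N)$. Hence, for $n\ge n_0$, each such $N$ is a sum of three primes of $S$ at which $P$ is positive.

Let $T$ be the set of numbers $a_1N+3a_0$ that arise with $n\ge n_0$. It is $k$-automatic, because a finite automaton can keep track of the bounded carries. It is non-sparse, because each $n$ gives $2^n$ elements of size $O(K^n)$. Each element of $T$ is a sum of three elements of $P(S\cap\PP)$. Adjoin to $T$ finitely many elements of $P(S\cap\PP)$ with gcd $1$. The resulting set is an asymptotic basis by \cite[Theorem 1.1]{BHS}, and therefore so is $P(S\cap\PP)$.
\end{proof}

\section{Examples}\label{sec:exam}

\begin{example}\label{ex:digits}
Let $D\subseteq\{0,\dots,k-1\}$ be any set with $|D|>k^{1-\eps(k)}$, and let $S$ be the set of integers all of whose base-$k$ digits lie in $D$. Then the following are equivalent:
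\begin{itemize}
\item[(a)] for every $d\ge1$, the $d$-th powers of the primes in $S$ form an asymptotic basis;
\item[(b)] $S$ contains infinitely many primes;
\item[(c)] $\gcd(D)=1$, and some element of $D$ is coprime to $k$.
\end{itemize}
Only the implication from (c) to (a) needs proof. Fix a squarefree $W$, and let $g=\gcd(D-D)$. Take a large $n\equiv1\pmod{W\varphi(W)}$, and consider the strings of $n$ digits from $D$ whose last digit $d_0$ is coprime to $k$. Their values are coprime to $k$.

If $p\mid\gcd(W,g)$ and $p\nmid k$, every such value is congruent to $d_0(1+k+\dots+k^{n-1})\equiv d_0\not\equiv0\pmod p$. Modulo the product of the primes $p\mid W$ with $p\nmid gk$, the values cover every residue class once $n$ is large. So some value is coprime to $W$, and by Lemma \ref{lem:group} a positive proportion are. Hence $\dim S_W=\log|D|/\log k$, and Theorem \ref{thm:main} applies.
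\end{example}

\begin{example}
Let $k$ be a sufficiently large prime power, or a sufficiently large power of $10$, and let $D$ be the set of primes below $k$. Since $|D|\gg k/\log k$, Example \ref{ex:digits} applies. So for every $d\ge1$, every large integer is a sum of a bounded number of $d$-th powers of primes all of whose base-$k$ digits are prime.
\end{example}

\begin{example}
Fix any base $k\ge2$. Let $w$ be a word whose length $\ell$ is large in terms of $k$, and let $S$ be the set of integers whose expansions do not contain $w$. Then every large odd $N$ is a sum of three primes from $S$.

To see this, let $K=k^{\lfloor\ell/4\rfloor}$, and let $D$ be the set of base-$K$ digits that, as blocks of base-$k$ digits, are not factors of $w$. Thus $|D|\ge K-\ell$. An occurrence of $w$ covers three consecutive complete blocks. So an integer $m<K^{n+1}$ lies in $S$ whenever $m[1],\dots,m[n-1]\in D$.

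Let $N[n]\ge1$ be the leading digit of $N$. We obtain solutions of $m_1+m_2+m_3=N$ by prescribing the digit sums
\[
t_0=N[0]+K,\qquad t_i=N[i]+K-1\quad(0<i<n),\qquad t_n=N[n]-1 .
\]
Since $N$ is odd and $K$ is large, we can fix three last digits that are coprime to $k$. Fix the leading digits arbitrarily. At every other position there are at least $K^2/2$ digit triples with the prescribed sum, and all but $3\ell K$ of them lie in $D^3$. The admissible triples therefore number at least $K^2/3$, and their differences include $(1,0,-1)$ and $(0,1,-1)$.

So, for any fixed $W$ and large $n$, the pair $(m_1,m_2)$ takes every value modulo the part of $W$ coprime to $k$. As $N$ is odd, some solution is coprime to $W$. Lemma \ref{lem:group} now gives
\[
R_W(N)\gg(K^2/3)^n\gg N^{2-\eps},
\]
and Theorem \ref{thm:three} proves the claim. Since $R_W(N)\le\pi_{S_W}(N)^2$, hypothesis \eqref{eq:hyp} holds as well. Thus for every $d\ge1$, the $d$-th powers of the primes that avoid $w$ form an asymptotic additive basis.
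\end{example}

\begin{thebibliography}{99}

\bibitem{AS} J.-P. Allouche and J. Shallit. \emph{Automatic Sequences: Theory, Applications, Generalizations}. Cambridge University Press, 2003.

\bibitem{AP} \emph{Arithmetic progressions in primes with restricted digits}. Preprint, arXiv:2612.23688, 2026.

\bibitem{BHS} J. Bell, K. Hare, and J. Shallit. When is an automatic set an additive basis? \emph{Proc. Amer. Math. Soc. Ser. B}, 5:50--63, 2018.

\bibitem{Bou} J. Bourgain. Prescribing the binary digits of primes, II. \emph{Israel J. Math.}, 206:165--182, 2015.

\bibitem{Green} B. Green. Waring's problem with restricted digits. \emph{Compos. Math.}, 161, 2025. arXiv:2309.09383.

\bibitem{GT} B. Green and T. Tao. The quantitative behaviour of polynomial orbits on nilmanifolds. \emph{Ann. of Math. (2)}, 175:465--540, 2012.

\bibitem{Hua} L. K. Hua. \emph{Additive Theory of Prime Numbers}. American Mathematical Society, 1965.

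\bibitem{Hux} M. N. Huxley. The large sieve inequality for algebraic number fields. \emph{Mathematika}, 15:178--187, 1968.

\bibitem{Iwa} H. Iwaniec. On zeros of Dirichlet's $L$ series. \emph{Invent. Math.}, 23:97--104, 1974.

\bibitem{IK} H. Iwaniec and E. Kowalski. \emph{Analytic Number Theory}. American Mathematical Society, 2004.

\bibitem{Kon} S. Konyagin. Arithmetic properties of integers with missing digits: distribution in residue classes. \emph{Period. Math. Hungar.}, 42:145--162, 2001.

\bibitem{LS} J. Leng and M. Sawhney. Vinogradov's theorem for primes with restricted digits. arXiv:2409.06894, 2024.

\bibitem{MR10} C. Mauduit and J. Rivat. Sur un probl\`eme de Gelfond: la somme des chiffres des nombres premiers. \emph{Ann. of Math. (2)}, 171:1591--1646, 2010.

\bibitem{MR15} C. Mauduit and J. Rivat. Prime numbers along Rudin--Shapiro sequences. \emph{J. Eur. Math. Soc.}, 17:2595--2642, 2015.

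\bibitem{May19} J. Maynard. Primes with restricted digits. \emph{Invent. Math.}, 217:127--218, 2019.

\bibitem{May22} J. Maynard. Primes and polynomials with restricted digits. \emph{Int. Math. Res. Not.}, 2022. arXiv:1510.07711.

\bibitem{Men} S. Menon. Gowers uniformity of primes with sum-of-digits restrictions. Preprint, arXiv:2611.37382, 2026.

\bibitem{Mon} H. L. Montgomery. \emph{Topics in Multiplicative Number Theory}. Lecture Notes in Math. 227, Springer, 1971.

\bibitem{Mul} C. M\"ullner. Automatic sequences fulfill the Sarnak conjecture. \emph{Duke Math. J.}, 166:3219--3290, 2017.

\bibitem{Nat} M. B. Nathanson. \emph{Additive Number Theory: The Classical Bases}. Springer, 1996.

\bibitem{RR} O. Ramar\'e and I. Z. Ruzsa. Additive properties of dense subsets of sifted sequences. \emph{J. Th\'eor. Nombres Bordeaux}, 13:559--581, 2001.

\bibitem{Swa} C. Swaenepoel. Prime numbers with a positive proportion of preassigned digits. \emph{Proc. Lond. Math. Soc. (3)}, 121:83--151, 2020.

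\end{thebibliography}
\end{document}
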